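\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{Commensurability and hidden symmetries of chain links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{chain link} $C(p,s)$ consists of $p$ circles, each clasping the next, closed up with $s$ half-twists. We sort all hyperbolic chain link complements into commensurability classes, and do the same for all hyperbolic orbifolds obtained by filling one cusp of the Whitehead link. Apart from three coincidences among arithmetic examples, the unordered pair $\{|p+s|,|s|\}$ is a complete invariant. We also show that a non-arithmetic chain link complement has hidden symmetries exactly when $s=0$ or $s=-p$. The proofs locate the largest isometric spheres of a small quotient orbifold, by an argument that treats long and short filling slopes alike.
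\end{abstract}

\maketitle

\section{Introduction}

Two hyperbolic $3$--orbifolds are \emph{commensurable} if some orbifold is a finite cover of both. Invariants such as trace fields often separate commensurability classes in examples, but it is much harder to decide the relation for every pair in an infinite family. The difficulty lies in \emph{hidden symmetries}: isometries between finite covers that do not come from isometries of the original orbifold.

In this paper, we study the chain links $C(p,s)$, where $p\geq 1$ counts components and $s\in\Z$ counts half-twists (Definition~\ref{Def:Chain}). Thurston used chain links as early illustrations of commensurability \cite[Chapter 6]{Th}. Neumann and Reid \cite{NR} studied the whole family and found that it is governed by the unordered pair
\[
\{\,|p+s|,\ |s|\,\},
\]
which we call the \emph{type} of $C(p,s)$. They showed that $C(p,s)$ is hyperbolic unless both entries are at most $2$, that chain links of the same type have commensurable complements, and that only finitely many types are arithmetic. This leaves the converse problem: when can chain links of different types be commensurable? We give a complete answer.

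\begin{theorem}\label{Thm:Main}
Two hyperbolic chain links have commensurable complements if and only if one of the following holds:
\begin{itemize}
\item They have the same type.
\item Their types are $\{3,1\}$ and $\{3,3\}$.
\item Their types are $\{3,2\}$ and $\{4,0\}$.
\item Their types are $\{3,0\}$ and $\{4,2\}$.
\end{itemize}
\end{theorem}

The last three cases are arithmetic, with invariant trace fields $\Q(i)$, $\Q(\sqrt{-3})$ and $\Q(\sqrt{-7})$. The new content is the ``only if'' direction for non-arithmetic links.

As far as we know, this direction was previously established only within subfamilies where one parameter is constrained. The links with $p=1$ are the twist knots, classified by Hoste and Shanahan \cite{HS}. Those with $p\leq 2$ are two-bridge, and fall under the theorems of Reid and Walsh \cite{RW} and of Millichap and Worden \cite{MW}. Meyer, Millichap, and Trapp \cite{MMT}, and also Kellerhals \cite{Ke}, treated the links with $p=-2s$, which are commensurable with reflection groups.

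We obtain Theorem~\ref{Thm:Main} by computing commensurators. This also tells us where the hidden symmetries are.

\begin{theorem}\label{Thm:Hidden}
Suppose $M=S^3\smallsetminus C(p,s)$ is hyperbolic and non-arithmetic. Then:
\begin{itemize}
\item The group of orientation-preserving isometries of $M$ has order $4p$.
\item The index of $\pi_1M$ in its commensurator is $8p$ if $s\in\{0,-p/2,-p\}$, and is $4p$ otherwise.
\item $M$ has hidden symmetries if and only if $s\in\{0,-p\}$.
\end{itemize}
\end{theorem}

The case $p=-2s$ recovers a result of \cite{MMT}. Our argument applies equally to Dehn fillings of the Whitehead link. Let $W(a,b)$ be the result of filling one cusp along $(a,b)$, where the integers $a,b$ need not be coprime (Definition~\ref{Def:Whitehead}). We assign it the type $\{|a+2b|,|2b|\}$.

\begin{theorem}\label{Thm:Whitehead}
The classification in Theorem~\ref{Thm:Main} holds for the larger family consisting of all hyperbolic chain link complements and all hyperbolic orbifolds $W(a,b)$.
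\end{theorem}

The fillings $W(a,\pm1)$ include infinitely many punctured torus bundles, whose commensurability was settled by Goodman, Heard, and Hodgson \cite{GHH}. Gu\'eritaud and Schleimer \cite{GS} found the canonical triangulations of $W(a,b)$ for coprime $a,b$. We do not use their description. See Mondal \cite{Mo} for recent work on one-cusped fillings of the sister of the Whitehead link.

Following Neumann and Reid, we pass to a filling of a small quotient of the Whitehead link complement, whose holonomy depends on one complex variable. We then use the principle from \cite{GHH} that the commensurator of a non-arithmetic one-cusped orbifold preserves its horoball packing. The main step is Proposition~\ref{Prop:Maximal}, which shows that the largest horoballs, seen from the cusp, form a single orbit of the translation group. Its proof is a packing argument in the tradition of Adams \cite{Ad}. It uses discreteness alone, so it needs no lower bound on the length of the filling slope and no computer search.

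\subsection{Organization}
Section~\ref{Sec:Background} collects background. In Section~\ref{Sec:Quotient}, we construct the quotient orbifolds, put their groups in a normal form, and re-derive the list of arithmetic types from \cite{NR}. In Section~\ref{Sec:Spheres}, we find the largest isometric spheres, compute the commensurators, and prove the three theorems above.

\section{Chain links, commensurability, and arithmeticity}\label{Sec:Background}

Nothing in this section is new. We fix conventions and state the results that we will quote.

\subsection{Chain links and the Whitehead link}
Let $V=D^2\times S^1$ be an unknotted solid torus in $S^3$. Let $K\subset V$ be the Whitehead pattern, which runs around $V$ and back and closes up in a clasp. Then $W=\operatorname{int}(V)\smallsetminus K$ is the Whitehead link complement. We call the cusp at $\partial V$ the \emph{axis cusp}. Its meridian $m$ is the longitude of $V$, and its longitude $l$ bounds a disk in $V$. We position $K$ so that it is invariant under the half-turn $\rho$ about the core of $V$.

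\begin{defn}\label{Def:Chain}
Lift $K$ to the $p$--fold cyclic cover of $V$, insert $s$ half-twists along a meridian disk, and embed the solid torus in $S^3$ in the standard way. The resulting $p$--component link is the \emph{chain link} $C(p,s)$. The handedness of the twists is chosen so that $C(1,2)$ is the figure-eight knot.
\end{defn}

Equivalently, let $\widetilde K\subset D^2\times\R$ be the preimage of $K$, and let $t$ generate the deck group. Then $C(p,s)$ is the image of $\widetilde K$ in the solid torus $(D^2\times\R)/\langle t^p\rho^s\rangle$. We orient $l$ so that the longitude of this solid torus projects to the class $p\,m+s\,(l/2)$ on $\partial V/\langle\rho\rangle$.

\begin{defn}\label{Def:Whitehead}
For $(a,b)\in\Z^2\smallsetminus\{0\}$, let $W(a,b)$ be the Dehn filling of the axis cusp along $am+bl$. The core of the added solid torus has cone angle $2\pi/\gcd(a,b)$.
\end{defn}

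The hyperbolic structure on $W$ is classical; see \cite{Th,Wi,NR}. We need the following facts about it.

\begin{theorem}\label{Thm:Holonomy}
The group $\pi_1W$ is generated by a meridian of $K$ and the meridian $m$. For suitable orientations, the holonomy sends them to
\[
\begin{pmatrix}1&1+i\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\1&1\end{pmatrix},
\]
respectively. On the axis cusp, the ratio of the translations $l$ and $m$ is one of the numbers $\pm2\pm2i$.
\end{theorem}

\subsection{Commensurability and arithmeticity}
The \emph{commensurator} $\Comm(\Gamma)$ of a lattice $\Gamma<PSL_2(\C)$ is the group of isometries $g$ of $\HH^3$ such that $\Gamma\cap g\Gamma g^{-1}$ has finite index in $\Gamma$. Its orientation-preserving subgroup is denoted $\Comm^+(\Gamma)$. Commensurable orbifolds have conjugate commensurators. The orbifold $\HH^3/\Gamma$ \emph{has hidden symmetries} if $\Gamma$ is not normal in $\Comm(\Gamma)$.

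\begin{theorem}[Margulis \cite{Ma}]\label{Thm:Margulis}
If $\Gamma$ is non-arithmetic, then $\Comm(\Gamma)$ is discrete and contains $\Gamma$ with finite index.
\end{theorem}

The \emph{invariant trace field} of $\Gamma$ is generated by the traces of the subgroup $\langle\gamma^2:\gamma\in\Gamma\rangle$, or equivalently by the numbers $\tr^2\gamma$. For the next statement, see \cite[Chapter 8]{MR}.

\begin{theorem}\label{Thm:Criterion}
A non-cocompact lattice is arithmetic if and only if its invariant trace field is imaginary quadratic and its traces are algebraic integers. Two such lattices are commensurable if and only if their invariant trace fields coincide.
\end{theorem}

We also use a consequence of the orbifold theorem \cite{BLP}. An orientable $3$--orbifold with non-empty singular locus is hyperbolic if it is finitely covered by a finite-volume hyperbolic orbifold.

\section{Quotient orbifolds and arithmeticity}\label{Sec:Quotient}

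In this section, we show that every chain link complement covers a filling of one two-cusped orbifold $\orb$. We attach a complex number $\sigma$ to each hyperbolic filling, and show that $\sigma$ determines the type.

\subsection{Quotient orbifolds}
Let $G<PSL_2(\Z[i])$ be generated by
\[
S(z)=z+1+i,\qquad T(z)=z+1-i,\qquad E(z)=-z,\qquad J(z)=1/z.
\]
Set $\orb=\HH^3/G$, and define
\[
A=STEJ,\qquad B=SJT^{-1},\qquad R=STE.
\]
These three elements fix the point $1$. In the coordinate $q=1/(z-1)$, they act by $q\mapsto q+1$, $q\mapsto q-i$ and $q\mapsto -q$.

\begin{lemma}\label{Lem:Cusps}
We have $\pi_1W=\langle S,A\rangle$, with $S$ a meridian of $K$ and $A=m$. The orbifold $\orb$ has finite volume and exactly two cusps, represented by $\infty$ and $1$. Their stabilizers are $\langle S,T,E\rangle$ and $\langle A,B,R\rangle$.
\end{lemma}

\begin{proof}
In the coordinate $z-1$, the elements $S$ and $A$ are the matrices of Theorem~\ref{Thm:Holonomy}. Thus $G$ is a lattice with at most two cusps. Modulo $1+i$, the elements $S,T,E$ are trivial, while $J$ fixes $1$ and moves $\infty$. Hence the two cusps are distinct, and every translation $z\mapsto z+\tau$ in $G$ has $\tau\in(1+i)\Z[i]$. The stabilizers of $\infty$ and $1$ in $PSL_2(\Z[i])$ are $\{z\mapsto\pm z+\tau\}$ and $\{q\mapsto\pm q+\tau\}$, where $\tau\in\Z[i]$. The last claim follows.
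\end{proof}

\begin{defn}\label{Def:Filling}
Let $(x,y)\in\Z^2\smallsetminus\{0\}$ and $d=\gcd(x,y)$. Fill the torus with group $\langle A,B\rangle$ along $A^xB^y$, using a solid torus whose core has cone angle $2\pi/d$. The involution $R$ extends over this solid torus, and we attach the quotient to the cusp of $\orb$ at $1$. The result is a one-cusped orbifold $\orb(x,y)$, whose fundamental group is $G/\langle\!\langle A^xB^y\rangle\!\rangle$. Its \emph{type} is $\{|x|,|y|\}$.
\end{defn}

\begin{remark}\label{Rem:Symmetries}
The reflections $\varphi_1(z)=\bar z$ and $\varphi_2(z)=1+i(\bar z-1)$ normalize $G$ and fix both $1$ and $\infty$. The first exchanges $S$ with $T$, and sends $(A,B)$ to $(A,B^{-1})$. The second fixes $S$, inverts $T$, and exchanges $A$ with $B$. Consequently, fillings of the same type are homeomorphic. Moreover, $\varphi_1$ extends over $\orb(x,y)$ when $xy=0$, and $\varphi_2$ extends when $|x|=|y|$.
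\end{remark}

When $\orb(x,y)$ is hyperbolic, we write $\Gamma<PSL_2(\C)$ for its holonomy group. We keep the names $S,T,E,J,A,B$ for the images of these elements in $\Gamma$.

\begin{lemma}\label{Lem:Normal}
Suppose $\orb(x,y)$ is hyperbolic. After conjugating $\Gamma$, we have
\[
S(z)=z+\alpha,\qquad T(z)=z+\beta,\qquad E(z)=-z,\qquad J(z)=1/z,
\]
where $\alpha\beta=2$ and $\alpha^2\notin\R$. The stabilizer of $\infty$ is $\langle S,T,E\rangle$. Furthermore, the number $\sigma=\alpha^2+\beta^2$ is non-zero, and
\begin{equation}\label{Eqn:Traces}
\tr^2A=4+\sigma,\qquad \tr^2B=4-\sigma.
\end{equation}
\end{lemma}

\begin{proof}
The cusp group is $\langle S,T,E\rangle$. Put its fixed point at $\infty$, and the other fixed point of $E$ at $0$. Then $S$ and $T$ are translations by numbers $\alpha,\beta$ with non-real ratio. The element $J$ commutes with $E$, so it preserves $\{0,\infty\}$. It cannot fix $\infty$, since $\Gamma$ is non-elementary. After rescaling, $J(z)=1/z$.

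The element $SJT^{-1}J$ has trace $0$ in $G$, so its square is trivial in $\Gamma$. In $\Gamma$ it is a non-trivial element of trace $2-\alpha\beta$. Thus $\alpha\beta=2$, and $\alpha^2=2\alpha/\beta$ is not real. The formulas $A(z)=\alpha+\beta-1/z$ and $B(z)=\alpha+1/(z-\beta)$ give \eqref{Eqn:Traces}.

If $\sigma=0$, then $(\alpha,\beta)=\pm(1+i,1-i)$ or $\pm(1-i,1+i)$. In each case the map $G\to\Gamma$ is injective, which contradicts $A^xB^y=1$.
\end{proof}

The commuting elements $A,B$ are not parabolic, and $A$ is not an involution because $\alpha+\beta\neq0$. Hence they share an axis. Let $u,v$ be their complex lengths along it. By \eqref{Eqn:Traces},
\begin{equation}\label{Eqn:Cosh}
2\cosh u=2+\sigma,\qquad 2\cosh v=2-\sigma.
\end{equation}

\begin{lemma}\label{Lem:Type}
The group $\{(j,k)\in\Z^2: e^{ju+kv}=1\}$ is generated by $(x,y)$. Consequently, the type of $\orb(x,y)$ is determined by $\sigma$, up to sign and complex conjugation.
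\end{lemma}

\begin{proof}
This group contains $(x,y)$. If it had rank $2$, then $u$ and $v$ would be imaginary, and \eqref{Eqn:Cosh} would force $\sigma=0$. So it is cyclic. The element $A^{x/d}B^{y/d}$ generates the local group along the core of the filling, so it has order exactly $d$. Hence $(x,y)$ is a generator.

By \eqref{Eqn:Cosh}, the number $\sigma$ determines $e^u$ and $e^v$ up to inverting each. Negating $\sigma$ exchanges them, and conjugating $\sigma$ conjugates them. None of these operations changes $\{|x|,|y|\}$.
\end{proof}

\begin{remark}\label{Rem:Real}
Since $\sigma=\alpha^2+4/\alpha^2$ and $\alpha^2\notin\R$, a real value of $\sigma$ satisfies $0<|\sigma|<4$. For instance, no filling of type $\{1,2\}$ is hyperbolic. Such a filling would have $e^u=e^{\pm2v}$, after possibly exchanging $u$ and $v$. Then $c=2\cosh v$ would satisfy $c^2+c-6=0$, giving $\pm\sigma\in\{0,5\}$.
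\end{remark}

We can now construct the covering maps, which go back to \cite{NR}.

\begin{prop}\label{Prop:Cover}
The complement of $C(p,s)$ is a regular cover of $\orb(p+s,\pm s)$ of degree $4p$. The orbifold $W(a,b)$ is a finite cover of $\orb(a+2b,\pm2b)$.
\end{prop}

\begin{proof}
By Theorem~\ref{Thm:Holonomy}, we have $l=(AB^{\epsilon})^{2\delta}$ for some signs $\epsilon,\delta$. By the orbifold theorem, we may take $\rho$ to be an isometry of $W$. It translates the axis cusp by $l/2$, so it lifts to $(AB^\epsilon)^{\delta}$. Thus $W/\langle\rho\rangle$ has group $H=\langle S,A,B\rangle$. It has exactly one cusp over the cusp of $\orb$ at $1$, namely a torus with group $\langle A,B\rangle$. Therefore $H$ has index $2$ in $G$, and $G=\langle H,R\rangle$.

The cover $(\operatorname{int}D^2\times\R)\smallsetminus\widetilde K\to W/\langle\rho\rangle$ defines a surjection $h\colon H\to\langle t,\rho\rangle\cong\Z\times\Z/2$. The complement $N$ of the chain link in its open solid torus corresponds to the subgroup $h^{-1}\langle t^p\rho^s\rangle$, which has index $2p$ in $H$. Conjugation by $R$ inverts each of $S,A,B$, so it replaces $h$ by $h^{-1}$, the pointwise inverse. Hence this subgroup is normal in $G$, and $N\to\orb$ is a regular cover of degree $4p$.

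The only cusp of $N$ over $1$ is the boundary of the solid torus. Filling it along the longitude gives $S^3\smallsetminus C(p,s)$, and the longitude projects to $A^{p+\delta s}B^{\delta\epsilon s}$. So the cover extends to a regular cover of $\orb(p+\delta s,\delta\epsilon s)$. The figure-eight knot $C(1,2)$ is hyperbolic, so Remark~\ref{Rem:Real} forces $\delta=1$. Finally, $am+bl$ projects to $A^{a+2b}B^{2\epsilon b}$, which gives the second statement.
\end{proof}

\subsection{Arithmetic fillings}
The arithmetic chain links were found in \cite{NR}. We include a short derivation, because we need both the criterion and the fields.

\begin{prop}\label{Prop:Arithmetic}
A hyperbolic filling $\orb(x,y)$ has invariant trace field $\Q(\alpha^2)$. It is arithmetic if and only if $\alpha^2$ and $\beta^2$ are integers of an imaginary quadratic field. This happens exactly for the following types, where $\sigma$ is listed up to sign and conjugation:
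\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c||c|c|c}
\text{type}&\sigma&\text{field}&\text{type}&\sigma&\text{field}\\ \hline
\{3,1\}&3+i&\Q(i)&\{3,0\}&3&\Q(\sqrt{-7})\\
\{3,3\}&3i&\Q(i)&\{4,2\}&(3+\sqrt{-7})/2&\Q(\sqrt{-7})\\
\{3,2\}&(5+3\sqrt{-3})/2&\Q(\sqrt{-3})&\{4,4\}&\sqrt{-2}&\Q(\sqrt{-2})\\
\{4,0\}&2&\Q(\sqrt{-3})&\{6,0\}&1&\Q(\sqrt{-15})
\end{array}
\]
\end{prop}

\begin{proof}
In the coordinate $\alpha z$, the generators lie in $PGL_2(\Q(\alpha^2))$. On the other hand, $S^2JS^2J$ is a product of squares with trace $2+4\alpha^2$. This identifies the field. The elements $SJSJ$ and $TJTJ$ have traces $2+\alpha^2$ and $2+\beta^2$. Conversely, if $\alpha$ and $\beta$ are algebraic integers, then all four generators have integral entries. Theorem~\ref{Thm:Criterion} now gives the criterion.

Suppose the criterion holds. Since $\alpha^2\beta^2=4$, we may assume that $\beta^2$ has norm $1$, $2$ or $4$. In norm $4$, the numbers $\alpha^2,\beta^2$ are conjugate, so $\pm\sigma\in\{1,2,3\}$. In norm $1$ or $2$, the non-real integer $\beta^2$ is, up to sign and conjugation, one of
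\[
i,\qquad \tfrac12(1+\sqrt{-3}),\qquad 1+i,\qquad\sqrt{-2},\qquad\tfrac12(1+\sqrt{-7}).
\]
Thus the criterion holds exactly for the eight values of $\sigma$ in the table.

It remains to match these values with types. We solve \eqref{Eqn:Cosh} subject to Lemma~\ref{Lem:Type}, allowing ourselves to exchange or negate $u,v$. Write $c=2\cosh\ell$ for an auxiliary complex number $\ell$.
\begin{itemize}
\item For type $\{n,0\}$, the number $e^v$ is a primitive $n$-th root of unity. For $n=3,4,6$ this gives $\sigma=3,2,1$.
\item For type $\{n,n\}$, we have $u=\ell+i\theta$ and $v=-\ell+i\theta$, where $e^{2i\theta}$ is a primitive $n$-th root of unity. Then $\cosh\ell\cos\theta=1$ and $\sigma^2=-4\sin^4\theta/\cos^2\theta$. This equals $-9$ for $n=3$ and $-2$ for $n=4$.
\item For type $\{3,1\}$, we have $(e^u,e^v)=(e^{3\ell},e^\ell)$. Then $(c-2)(c^2+2c+2)=0$ and $\sigma=2-c$.
\item For type $\{3,2\}$, we have $(e^u,e^v)=(e^{3\ell},e^{2\ell})$. Then $(c-2)(c^2+3c+3)=0$ and $\sigma=4-c^2$.
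\item For type $\{4,2\}$, we have $(e^u,e^v)=(-e^{2\ell},e^\ell)$. Then $c^2-c+2=0$ and $\sigma=2-c$.
\end{itemize}
The root $c=2$ gives the excluded value $\sigma=0$, and the other roots give the tabulated values. Conversely, each tabulated value arises from one of these solutions, so Lemma~\ref{Lem:Type} shows that it occurs for no other type.
\end{proof}

\section{Isometric spheres and commensurability}\label{Sec:Spheres}

In this section, we recover $\sigma$ from the commensurability class of a non-arithmetic filling. Throughout, $\Gamma$ is in the normal form of Lemma~\ref{Lem:Normal}, and $L=\Z\alpha+\Z\beta$ is its lattice of translations.

\subsection{The largest isometric spheres}

\begin{defn}\label{Def:Radius}
A \emph{cusp point} is a point $\xi\in\C$ such that $g(\xi)=\infty$ for some $g\in\Gamma$. Its \emph{radius} is $r(\xi)=1/|c|$, where $c$ is the lower left entry of $g\in SL_2(\C)$. This is the radius of the isometric sphere of $g$, and does not depend on the choice of $g$. Since the orbifold has a maximal cusp neighborhood, $r$ attains a maximum $r_0$. We call $\xi$ \emph{maximal} if $r(\xi)=r_0$.
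\end{defn}

The function $r$ is invariant under $z\mapsto\pm z+\tau$ for $\tau\in L$. The elements $J$, $JT^{-1}J$ and $JS^{-1}J$ send $0$, $\alpha/2$ and $\beta/2$ to $\infty$. Hence
\begin{equation}\label{Eqn:Radii}
r(0)=1,\qquad r(\alpha/2)=|\alpha|/2,\qquad r(\beta/2)=|\beta|/2.
\end{equation}
If $\xi\neq\eta$ are cusp points and $g(\xi)=\infty$, multiplying matrices gives
\begin{equation}\label{Eqn:Transform}
r(g\eta)=\frac{r(\xi)\,r(\eta)}{|\xi-\eta|}.
\end{equation}
The left side is at most $r_0$. Therefore
\begin{equation}\label{Eqn:Packing}
|\xi-\eta|\geq r(\eta)\qquad\text{whenever $\xi$ is maximal and $\eta\neq\xi$.}
\end{equation}
Taking $\eta$ to be a translate of $\xi$, we see that every non-zero vector of $L$ has length at least $r_0\geq1$. We first dispose of the case where $\alpha$ or $\beta$ attains this bound.

\begin{lemma}\label{Lem:Short}
If $\Gamma$ is non-arithmetic, then $1<|\alpha|<2$ and $1<|\beta|<2$.
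\end{lemma}

\begin{proof}
Otherwise, since $|\alpha\beta|=2$, we may assume by symmetry that $|\beta|=1$. Then $r_0=1$, and $\xi=\alpha/2=\beta^{-1}$ is maximal by \eqref{Eqn:Radii}. The points $\xi\pm\beta$ are translates of $\xi$, and the points $\xi\pm\beta^{-1}$ lie in $L$, so all four are maximal.

The element $g=JTEJ$ acts by $g(z)=z/(\beta z-1)$. It sends $\xi$ to $\infty$ and $\xi\pm\beta$ to $\xi\pm\beta^{-3}$. By \eqref{Eqn:Transform}, these two points are also maximal.

Distinct maximal points are at least $1$ apart. So any two of the lines through $\xi$ in the directions $\beta,\beta^{-1},\beta^{-3}$ either coincide or meet at an angle of at least $\pi/3$. Since $\beta^2\notin\R$, the second line differs from the other two. If the first and third coincide, then $\beta^2=\pm i$. If not, all three angles equal $\pi/3$, and $\beta^2$ is a non-real sixth root of unity. In both cases, $\beta^2$ and $\alpha^2=4/\beta^2$ are imaginary quadratic integers. By Proposition~\ref{Prop:Arithmetic}, $\Gamma$ is arithmetic.
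\end{proof}

The next result is the key to the classification.

\begin{prop}\label{Prop:Maximal}
If $\Gamma$ is non-arithmetic, then $r_0=1$, and the maximal points are exactly the points of $L$.
\end{prop}

\begin{proof}
It suffices to show that every maximal point $\xi$ lies in $L$. Suppose not.

First, suppose $\xi\in\frac12L$. By \eqref{Eqn:Radii} and Lemma~\ref{Lem:Short}, the points $\alpha/2$ and $\beta/2$ have radius less than $1$. So after a translation, $\xi=w:=(\alpha+\beta)/2$. Set $w'=(\alpha-\beta)/2$. Applying \eqref{Eqn:Packing} with $\eta=\alpha/2$ and $\eta=\beta/2$ gives $|\alpha|=|\beta|=\sqrt2$. Hence $|w|^2+|w'|^2=2$. Applying it with $\eta=0$ and $\eta=\beta$ gives $|w|\geq1$ and $|w'|\geq1$, so both equal $1$. Since $w^2-w'^2=\alpha\beta=2$, it follows that $w^2=1$. Thus $\sigma=4w^2-4=0$, contradicting Lemma~\ref{Lem:Normal}.

Now, suppose $\xi\notin\frac12L$. For each $\zeta\in\frac12L$, the point $2\zeta-\xi$ is maximal and differs from $\xi$. By \eqref{Eqn:Packing}, we have $|\xi-\zeta|\geq\frac12$ for all $\zeta\in\frac12L$, and $|\xi-\zeta|\geq1$ for all $\zeta\in L$. After applying an element of $\langle S,T,E\rangle$, we may write
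\[
\xi=\tfrac12\big((1-f)\alpha\pm(1-g)\beta\big),\qquad f,g\in[0,1],
\]
where $f$ and $g$ are not both integers. Give the four points
\[
0,\qquad \alpha/2,\qquad \pm\beta/2,\qquad(\alpha\pm\beta)/2
\]
the weights $fg$, $(1-f)g$, $f(1-g)$ and $(1-f)(1-g)$. Their center of mass is $\xi$. The weighted mean of their squared distances to $\xi$ equals $\frac14\big(f(1-f)|\alpha|^2+g(1-g)|\beta|^2\big)$. By the distance bounds, it is at least $\frac14+\frac34fg$. Thus
\begin{equation}\label{Eqn:Variance}
f(1-f)\,|\alpha|^2+g(1-g)\,|\beta|^2\ \geq\ 1+3fg.
\end{equation}

We claim that
\begin{equation}\label{Eqn:Endpoint}
4f(1-f)+g(1-g)\ \leq\ 1+3fg.
\end{equation}
This is equivalent to $g(1-3f-g)\leq(1-2f)^2$, which is clear if $3f+g\geq1$. Otherwise $0\leq1-3f\leq1-2f$, and $g(1-3f-g)\leq\frac14(1-3f)^2$. This proves the claim.

By symmetry, \eqref{Eqn:Endpoint} also holds with $f$ and $g$ exchanged. Taking convex combinations gives $f(1-f)X+g(1-g)Y\leq1+3fg$ whenever $X,Y\geq1$ and $X+Y=5$. The numbers $|\alpha|^2,|\beta|^2$ lie in $(1,4)$ and have product $4$, so their sum is less than $5$. We may therefore choose $X>|\alpha|^2$ and $Y>|\beta|^2$. At least one of $f(1-f)$ and $g(1-g)$ is positive, so this contradicts \eqref{Eqn:Variance}.
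\end{proof}

\subsection{The commensurator}
Call a basis of a planar lattice $L$ \emph{tight} if each of its two vectors has minimal length in its coset modulo $2L$.

\begin{lemma}\label{Lem:Lattice}
Suppose $\Gamma$ is non-arithmetic. Then:
\begin{enumerate}
\item The basis $\alpha,\beta$ is tight.
\item The lattice $L$ is neither square nor hexagonal.
\item If $\alpha',\beta'$ is a tight basis of $L$ with $\alpha'\beta'=\pm2$, then $\{\pm\alpha',\pm\beta'\}=\{\pm\alpha,\pm\beta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $\tau\in L$ is maximal. By \eqref{Eqn:Packing} and \eqref{Eqn:Radii}, $|\tau-\alpha/2|\geq|\alpha|/2$. That is, $|\alpha-2\tau|\geq|\alpha|$. The same holds for $\beta$, which proves (1).

For a tight basis of a hexagonal lattice, $\alpha/\beta$ is a sixth root of unity. For a tight basis of a square lattice, $\alpha/\beta$ is one of $\pm i$, $\pm1\pm i$ and $(\pm1\pm i)/2$. In every case, $\alpha^2=2\alpha/\beta$ and $\beta^2=2\beta/\alpha$ are imaginary quadratic integers. So Proposition~\ref{Prop:Arithmetic} proves (2).

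For (3), observe that each basis meets two of the three non-zero cosets of $2L$. After relabeling, $\alpha'\equiv\alpha$ modulo $2L$, so $|\alpha'|=|\alpha|$ and $|\beta'|=|\beta|$. If $\alpha'=\pm\alpha$, then $\beta'=\pm\beta$ and we are done. Suppose that $\alpha'\neq\pm\alpha$, and hence $\beta'\neq\pm\beta$.

The lattice vectors $e_\pm=(\alpha\pm\alpha')/2$ are non-zero and perpendicular. They span a rectangle inscribed in the disk with diameter $[0,\alpha]$. By (1), the interior of this disk misses $L$, so $e_+,e_-$ is a basis. The shortest vectors in the two non-zero cosets not containing $\alpha$ are then $\pm e_+$ and $\pm e_-$. Thus one of $\beta,\beta'$ is $\pm e_+$ and the other is $\pm e_-$. It follows that $|e_+|=|e_-|$, contradicting (2).
\end{proof}

\begin{theorem}\label{Thm:Commensurator}
Let $\orb(x,y)=\HH^3/\Gamma$ be hyperbolic and non-arithmetic. Then:
\begin{enumerate}
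\item $\Comm^+(\Gamma)=\Gamma$.
\item Every hyperbolic filling $\orb(x',y')$ commensurable with $\orb(x,y)$ has the same type.
\item The index of $\Gamma$ in $\Comm(\Gamma)$ is $2$ if $xy=0$ or $|x|=|y|$, and is $1$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{Thm:Margulis}, $\widehat\Gamma=\Comm^+(\Gamma)$ is a lattice with the same parabolic fixed points as $\Gamma$. These form a single $\Gamma$--orbit, so $\widehat\Gamma=\widehat\Gamma_\infty\Gamma$, where $\widehat\Gamma_\infty$ is the stabilizer of $\infty$. This stabilizer acts on $\C$ by Euclidean isometries. Hence $\widehat\Gamma$ and $\Gamma$ define the same function $r$, and $\widehat\Gamma_\infty$ preserves $r$. By Proposition~\ref{Prop:Maximal}, it preserves the set $L$. After composing with a translation in $\Gamma$, any element of $\widehat\Gamma_\infty$ becomes a rotation about $0$ preserving $L$. By Lemma~\ref{Lem:Lattice}(2), this rotation is $z\mapsto\pm z$, which lies in $\Gamma$. This proves (1).

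For (2), write $\Gamma',L',\alpha',\beta',\sigma'$ for the data of $\orb(x',y')$. The group $\Gamma'$ is also non-arithmetic, so by (1) some isometry $\psi$ conjugates $\Gamma'$ to $\Gamma$. Composing with an element of $\Gamma$, we may assume that $\psi$ fixes $\infty$. Then $\psi$ is a Euclidean similarity, which multiplies all radii by its scale factor. By Proposition~\ref{Prop:Maximal}, this factor is $1$, and $\psi(L')=L$. After a further translation in $\Gamma$, we have $\psi(z)=\lambda z$ or $\psi(z)=\lambda\bar z$ with $|\lambda|=1$.

The element $\psi J\psi^{-1}J\in\Gamma$ is the rotation $z\mapsto\lambda^2z$, so $\lambda^2=\pm1$. Thus $\psi(\alpha'),\psi(\beta')$ is a tight basis of $L$ with product $\pm2$. By Lemma~\ref{Lem:Lattice}(3),
\begin{equation}\label{Eqn:Sigma}
\sigma=\pm\sigma'\ \text{ if $\psi$ preserves orientation},\qquad
\sigma=\pm\overline{\sigma'}\ \text{ otherwise.}
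\end{equation}
Lemma~\ref{Lem:Type} now gives (2).

For (3), Remark~\ref{Rem:Symmetries} and Mostow--Prasad rigidity supply an orientation-reversing element of $\Comm(\Gamma)$ when $xy=0$ or $|x|=|y|$. Conversely, any such element normalizes $\Gamma$ by (1). Then \eqref{Eqn:Sigma} says that $\sigma$ is real or purely imaginary. Recall that $x\re u+y\re v=0$. If $\sigma$ is real, then $0<|\sigma|<4$ by Remark~\ref{Rem:Real}. So exactly one of $\re u,\re v$ vanishes, and $xy=0$. If $\sigma$ is imaginary, then $\cosh u$ and $\cosh v$ are non-real and complex conjugate. So $|\re u|=|\re v|\neq0$, and $|x|=|y|$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:Whitehead}]
By Proposition~\ref{Prop:Cover}, each hyperbolic chain link complement and each hyperbolic $W(a,b)$ covers a hyperbolic filling of $\orb$ of the same type. So it suffices to classify these fillings. Those of equal type are isometric, by Remark~\ref{Rem:Symmetries} and Mostow--Prasad rigidity.

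Arithmeticity is a commensurability invariant. By Theorem~\ref{Thm:Commensurator}(2), non-arithmetic fillings of different types are incommensurable. By Theorem~\ref{Thm:Criterion}, arithmetic fillings are commensurable exactly when their fields agree. The table in Proposition~\ref{Prop:Arithmetic} shows that this happens for distinct types in precisely the three cases listed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Hidden}]
By Proposition~\ref{Prop:Cover}, $\pi_1M$ is normal of index $4p$ in the group $\Gamma$ of $\orb(p+s,\pm s)$. Theorem~\ref{Thm:Commensurator}(1) shows that $\Gamma$ is its full orientation-preserving normalizer, which gives the first claim. The second follows from Theorem~\ref{Thm:Commensurator}(3).

If $s\notin\{0,-p/2,-p\}$, then $\Comm(\pi_1M)=\Gamma$, so there are no hidden symmetries. For the remaining cases, note that $\pi_1M$ is generated by meridians, each of which is conjugate in $\Gamma$ to $S^{\pm1}$. Hence $\pi_1M$ is the normal closure of $S$ in $\Gamma$.

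If $s=-p/2$, the commensurator is generated by $\Gamma$ and the isometry induced by $\varphi_2$. This isometry commutes with $S$, so it normalizes $\pi_1M$. Again there are no hidden symmetries.

If $s\in\{0,-p\}$, the commensurator contains the isometry induced by $\varphi_1$, which conjugates $S$ to $T$. The deck group $\Gamma/\pi_1M$ has order $4p$ and permutes the $p$ cusps of $M$ transitively. So the image of $\langle S,T,E\rangle$ in it has order $4$. Since $S\in\pi_1M$ and $E^2=1$, this forces $T\notin\pi_1M$. Thus $\pi_1M$ is not normal in its commensurator.
\end{proof}

\end{document}
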